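\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RST}{\mathrm{RST}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{\mathbb{Z}}
\let\ul\underline

\begin{document}

\title{A short proof of the coding theorem for summable orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Ovadia proved that the recurrently strongly temperable orbits of a $C^{1+\beta}$ diffeomorphism, which may have zero Lyapunov exponents, admit a finite-to-one coding with summable variations by a locally compact Markov shift. We give a short, self-contained proof which uses no charts, no invariant manifolds, and no Bowen--Sinai refinement.

The analytic part is a single shadowing lemma, in a metric which records a point together with its splitting and its Lyapunov norm. It yields the coding map, its modulus of continuity, and its image. The coding is then made finite-to-one by keeping only lexicographically least chains.
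\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A symbolic coding replaces the orbits of a smooth map by the paths of a graph, on which invariant measures and periodic orbits are easier to analyze. For uniformly hyperbolic systems the graph is finite, and the theory is due to Adler and Weiss \cite{AW}, Sinai \cite{Si}, and Bowen \cite{B75}. Sarig \cite{Sarig} used countable graphs to code non-uniformly hyperbolic surface diffeomorphisms, and Ben Ovadia extended this to all dimensions \cite{BO18} and identified the coded set \cite{BO19}.

These codings only see orbits whose Lyapunov exponents avoid a fixed interval around $0$. In \cite{BO22}, Ben Ovadia removed this threshold. He replaced exponential contraction by square-summability, and required the Lyapunov norm to grow along the orbit at most linearly, with a small slope. The resulting coding has summable variations rather than H\"older continuity; by Buzzi \cite{Buzzi}, a H\"older coding of all hyperbolic measures is impossible in general.

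The proof in \cite{BO22} adapts each stage of Sarig's construction: overlapping Pesin charts, a Graph Transform with $C^{1+\beta/2}$ estimates, a comparison of chains which shadow the same orbit, and the refinement of a cover to a Markov partition. The recent extension to non-invertible maps \cite{XZZ} follows the same scheme, and we know of no other proof. The purpose of this paper is to prove the coding theorem without this machinery.

\subsection{Main results}

Consider a countable directed graph in which each vertex has an incoming edge and an outgoing edge. Its {\em topological Markov shift} (TMS) is the set $\Sigma$ of bi-infinite paths $\ul v=(v_n)_{n\in\Z}$, with the left shift $\sigma$ and the metric $\exp(-\min\{|n|:u_n\neq v_n\})$. If all degrees are finite, then $\Sigma$ is locally compact. We write $\Sigma^\#$ for the set of paths in which some vertex occurs at infinitely many positive times, and some vertex occurs at infinitely many negative times. A map $\phi$ from $\Sigma$ to a metric space has {\em summable variations} if $\sum_n\mathrm{var}_n(\phi)<\infty$, where $\mathrm{var}_n(\phi)$ is the supremum of $d(\phi(\ul u),\phi(\ul v))$ over all paths which agree on $[-n,n]$.

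Let $M$ be a closed smooth Riemannian manifold with $\dim M\geq2$, and let $f\in\mathrm{Diff}^{1+\beta}(M)$, $\beta\in(0,1)$. The following notions are from \cite{BO22}. Set
$$H^s(x):=\Big\{\xi\in T_xM:\sum_{m\geq0}|d_xf^m\xi|^2<\infty\Big\},\qquad H^u(x):=\Big\{\xi\in T_xM:\sum_{m\geq0}|d_xf^{-m}\xi|^2<\infty\Big\}.$$
The point $x$ is {\em summable} if $T_xM=H^s(x)\oplus H^u(x)$.\footnote{In \cite{BO22} one asks for a unique splitting into a subspace of $H^s(x)$ and a subspace of $H^u(x)$. This is equivalent: if the two spaces span $T_xM$ and intersect non-trivially, then either one can be shrunk to a complement of the other.} For such $x$, writing $\xi=\xi^s+\xi^u$, let
$$N(x):=\max_{\xi\in T_xM,\ |\xi|=1}\ 2\sum_{m\geq0}\big(|d_xf^m\xi^s|^2+|d_xf^{-m}\xi^u|^2\big).$$
In the notation of \cite{BO22}, $N(x)=\|C_0^{-1}(x)\|^2$.

Fix $\Gamma>0$ and $\gamma>\frac5\beta$, and for $\epsilon>0$ let $C_{\beta,\epsilon}:=3^{-6/\beta}\epsilon^{90/\beta}$. Let $I(t):=te^{\Gamma t^{1/\gamma}}$, and let $\mathcal I=\{t_i\}_{i\geq0}$ be the orbit of $t_0=1$ under an increasing fourth iterative root of $I^{-1}$. We only use that $t_i$ is strictly decreasing and that $t_{i+4}=I^{-1}(t_i)$. A summable point $x$ is {\em recurrently strongly temperable} if its orbit carries a function $q$ with values in $\mathcal I$ such that
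\begin{equation}\label{eq:rst}
I^{-1}(q)\leq q\circ f\leq I(q),\qquad q\leq C_{\beta,\epsilon}N^{-\gamma},\qquad \limsup_{n\to\pm\infty}q(f^n(x))>0.
\end{equation}
The set of these points is denoted by $\RST$. The next two statements are Theorems 1.1 and 1.2 of \cite{BO22}.

\begin{theorem}\label{main}
If $\epsilon>0$ is small enough, then there are a locally compact TMS $\widehat\Sigma$ and a map $\widehat\pi:\widehat\Sigma\to M$ with the following properties.
\begin{enumerate}
\item $\widehat\pi$ is uniformly continuous and has summable variations.
\item $\widehat\pi\circ\sigma=f\circ\widehat\pi$.
\item $\widehat\pi[\widehat\Sigma^\#]=\RST$, and the restriction of $\widehat\pi$ to $\widehat\Sigma^\#$ is finite-to-one.
\item Every $x\in\widehat\pi[\widehat\Sigma]$ satisfies $T_xM=H^s(x)\oplus H^u(x)$, with
$$\sum_{n\geq0}\|d_xf^n|_{H^s(x)}\|^2<\infty,\qquad\sum_{n\geq0}\|d_xf^{-n}|_{H^u(x)}\|^2<\infty.$$
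The maps $H^{s}\circ\widehat\pi$ and $H^u\circ\widehat\pi$, from $\widehat\Sigma$ to the Grassmann bundle of $TM$, have summable variations.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{count}
There is a function $\nu$ from the vertices of $\widehat\Sigma$ to $\mathbb N$ with the following property. If a path in $\widehat\Sigma$ visits $R$ at infinitely many negative times and $S$ at infinitely many positive times, then its image under $\widehat\pi$ has at most $\nu(R)\nu(S)$ pre-images in $\widehat\Sigma^\#$.
\end{theorem}

\noindent\textbf{Remark:} Given any $p\geq\frac4\beta$, the proof makes the variations in (1) and (4) of order $O(n^{-p})$, for all $\epsilon$ below a threshold which depends only on $p,\beta,\Gamma,\gamma$. In particular the geometric potential, being a $\beta$-H\"older function of $H^u$, lifts with summable variations. The paper \cite{BO22} also constructs a Markov partition and weak stable leaves, and proves that the leaves are absolutely continuous. These results are not part of the theorems above, and we neither use nor reprove them.

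\subsection{Overview of the construction of the coding}

We measure the distance between summable points by a metric $\rho$ which compares the points, their splittings, and their Lyapunov norms. The proof has three parts.
\begin{enumerate}
\item {\em Shadowing} (\textsection\ref{sec:shadow}). A pseudo-orbit for $\rho$ is shadowed in $\rho$ by a true orbit. One fixed point lemma produces both the orbit and its splitting, and a telescoping sum gives its Lyapunov norm. This replaces the Graph Transform and the iterative comparison of norms in \cite[\textsection3--4]{BO22}.
\item {\em Chains} (\textsection\ref{sec:chains}). The vertices are the elements of a fine partition of $\RST$. Since the conclusion of the shadowing lemma has the same form as its hypothesis, the lemma can be applied to its own output. This gives summable variations for the point and the splitting at once.
\item {\em Selection} (\textsection\ref{sec:select}). Among the chains which code a given point we keep those which are lexicographically least on every finite interval, given the endpoints. A finite amount of memory at each vertex enforces this condition. This replaces the Markov partition.
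\end{enumerate}

Several ingredients are borrowed. Coding by pseudo-orbits is due to Bowen \cite{B75}. The plan of coarse graining and then solving an ``inverse problem'' is Sarig's \cite{Sarig}, and Lemma \ref{envelope} is a one-parameter form of his recursion for window sizes. The Lyapunov norm is Ben Ovadia's version \cite{BO22} of Pesin's norm, and its comparison between a chain and the shadowed point appears in \cite{BO19,BO22}. Shadowing through a Green function is Perron's classical method; see \cite{Palmer}, and \cite{BD} for polynomial dichotomies. The relation $\sim$ of \textsection\ref{sec:inverse} and the counting of pre-images by excluding ``diamonds'' come from \cite{B78}; see also \cite{Fried,Buzzi}. Lexicographic selection is a known device for factors of shifts of finite type \cite{MPW}, and our graph is modelled on the automata which recognize shortlex words in groups \cite{ECH}. What we add is the shadowing lemma in the metric $\rho$, its repeated application, and the use of selection in place of a partition.

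Besides the contraction principle, we use two standard results. A closed smooth Riemannian manifold has a smooth isometric embedding in a Euclidean space \cite{Nash}, and the nearest-point projection onto a closed smooth submanifold is smooth near that submanifold. Their role is to let us work in a single vector space.

\subsection{Notation}
\begin{enumerate}
\item $M$ is isometrically embedded in a Euclidean space $V$, with norm $|\cdot|$, and $\dist$ is the Euclidean distance from a point to a set. On $M$ the Euclidean and Riemannian distances are bi-Lipschitz equivalent.
\item $\|\cdot\|$ is the operator norm. For a quadratic form, $\|Q\|:=\max_{|\xi|=1}|Q(\xi)|$.
\item $\Pi_x$ is the orthogonal projection of $V$ onto $T_xM$.
\end{enumerate}

\section{Summability and temperability}

\subsection{The Lyapunov metric}

Let $F$ be the nearest-point projection onto $M$, followed by $f$. This is a $C^{1+\beta}$ map from a neighborhood of $M$ into $M$, and $d_xF=d_xf\circ\Pi_x$ for $x\in M$. Put
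$$E^s(x):=H^s(x)\oplus(T_xM)^\perp=\Big\{\xi\in V:\sum_{m\geq0}|d_xF^m\xi|^2<\infty\Big\},\qquad E^u(x):=H^u(x).$$
Then $d_xF$ maps $E^s(x)$ into $E^s(f(x))$, and maps $E^u(x)$ isomorphically onto $E^u(f(x))$. The point $x$ is summable if and only if $V=E^s(x)\oplus E^u(x)$. In this case we denote the associated projections by $P^s_x,P^u_x$, and define a quadratic form on $V$ by
$$Q_x(\xi):=2\sum_{m\geq0}\big(|d_xF^mP^s_x\xi|^2+|d_xf^{-m}P^u_x\xi|^2\big).$$
The spaces $E^s(x)$ and $E^u(x)$ are $Q_x$-orthogonal. Shifting the index of summation gives
\begin{equation}\label{eq:lyap}
\begin{aligned}
Q_{f(x)}(d_xF\xi)&=Q_x(\xi)-2|\xi|^2&&\text{for }\xi\in E^s(x),\\
Q_{f^{-1}(x)}(d_xf^{-1}\xi)&=Q_x(\xi)-2|\xi|^2&&\text{for }\xi\in E^u(x).
\end{aligned}
\end{equation}

\begin{definition}
The {\em Lyapunov metric} on the set of summable points is
$$\rho(x,y):=|x-y|+\|P^s_x-P^s_y\|+\|Q_x-Q_y\|.$$
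\end{definition}

\begin{lemma}\label{basic}
Let $x,y$ be summable.
\begin{enumerate}
\item $|\xi|^2\leq Q_x(\xi)\leq N(x)|\xi|^2$ for all $\xi\in V$, and $|N(x)-N(y)|\leq\rho(x,y)$.
\item Each set $\{N\leq t\}$ is totally bounded for $\rho$.
\item The maps $x\mapsto H^s(x)$ and $x\mapsto H^u(x)$ are Lipschitz for $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms with $m=0$ give $Q_x(\xi)\geq2|P^s_x\xi|^2+2|P^u_x\xi|^2\geq|\xi|^2$. We have $Q_x(\xi)=Q_x(\Pi_x\xi)+2|\xi-\Pi_x\xi|^2$, and $N(x)\geq2$ by testing on a unit vector of $H^s(x)$ or $H^u(x)$. Hence $\|Q_x\|=N(x)$, and (1) follows. It also follows that $\|P_x^s\|^2\leq N(x)$. So on $\{N\leq t\}$ the triple $(x,P^s_x,Q_x)$ ranges in a bounded subset of a finite-dimensional space, which gives (2).

The operators $P^u_x$ and $\Pi_x-P^u_x$ are projections onto $H^u(x)$ and $H^s(x)$, and they are Lipschitz for $\rho$. If $P,P'$ are projections, then a unit vector $\xi$ in the range of $P$ is within $\|P-P'\|$ of the vector $P'\xi$ in the range of $P'$. This gives (3).
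\end{proof}

\subsection{Levels}

We restate \eqref{eq:rst} in terms of integer sequences. Set
$$\delta:=\frac\Gamma\gamma C_{\beta,\epsilon}^{1/\gamma},\qquad\lambda_j:=\Big(\frac{C_{\beta,\epsilon}}{I^{-j}(1)}\Big)^{1/\gamma}\quad(j\geq0).$$
Note that $\delta\to0$ as $\epsilon\to0$. The sequence $\lambda_j$ is increasing, and the definition of $I$ reads $\lambda_j=\lambda_{j+1}e^{-\delta/\lambda_{j+1}}$. Thus $\lambda_{j+1}-\lambda_j=\int_0^\delta e^{-t/\lambda_{j+1}}dt$, and so
$$0<\lambda_1-\lambda_0\leq\lambda_{j+1}-\lambda_j\leq\delta.$$
For a summable point $x$, define its {\em level} and its {\em tempered level} by
$$\ell(x):=\min\{j\geq0:N(x)\leq\lambda_j\},\qquad k(x):=\sup_{m\in\Z}\big(\ell(f^m(x))-|m|\big).$$
With $c_0:=\lceil(\lambda_1-\lambda_0)^{-1}\rceil$, we obtain
\begin{equation}\label{eq:level}
N(x)\leq\lambda_0+\delta k(x),\qquad\text{and}\qquad\rho(x,y)\leq1\ \Rightarrow\ |\ell(x)-\ell(y)|\leq c_0.
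\end{equation}
When it is finite, $n\mapsto k(f^n(x))$ is the least $1$-Lipschitz majorant of $n\mapsto\ell(f^n(x))$. Call a sequence $(k_n)_{n\in\Z}$ {\em recurrent} if $\liminf k_n<\infty$ both as $n\to\infty$ and as $n\to-\infty$.

\begin{lemma}\label{RSTlevels}
A summable point $x$ lies in $\RST$ if and only if the sequence $k(f^n(x))$ is finite and recurrent.
\end{lemma}
\begin{proof}
If it is finite and recurrent, then $q:=I^{-k}(1)$ satisfies \eqref{eq:rst}. Conversely, let $q$ satisfy \eqref{eq:rst}, and write $q(f^n(x))=t_{i_n}$. Then $|i_{n+1}-i_n|\leq4$ and $(i_n)$ is recurrent, so $j_n:=\lceil i_n/4\rceil$ is $1$-Lipschitz and recurrent. Since $I^{-j_n}(1)\leq t_{i_n}\leq C_{\beta,\epsilon}N(f^n(x))^{-\gamma}$, we have $\ell(f^n(x))\leq j_n$ for all $n$. Hence $k(f^n(x))\leq j_n$.
\end{proof}

The tempered level depends on the whole orbit, but a local rule recognizes it.

\begin{lemma}\label{envelope}
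Let $(\ell_n)$ and $(k_n)$ be sequences of non-negative integers, with $(k_n)$ recurrent. Then $k_n=\sup_m(\ell_m-|m-n|)$ for all $n$ if and only if
\begin{equation}\label{eq:rule}
k_n=\max\{\ell_n,\ k_{n-1}-1,\ k_{n+1}-1\}\quad\text{for all }n.
\end{equation}
\end{lemma}
\begin{proof}
Either condition makes $(k_n)$ a $1$-Lipschitz majorant of $(\ell_n)$, and so gives the inequality ``$\geq$'' in the other. If $k_n=\ell_m-|m-n|$, then either $m=n$, or the neighbor $n'$ of $n$ in the direction of $m$ has $k_{n'}\geq k_n+1$. Thus the first condition implies \eqref{eq:rule}.

Assume \eqref{eq:rule}. Start at $n$, and whenever the current index $m$ has $k_m>\ell_m$, move to a neighbor at which the value of $k$ is $k_m+1$. This walk never turns back, so by recurrence it stops. At the last index, $\ell_m=k_m=k_n+|m-n|$.
\end{proof}

\section{Shadowing lemma: pseudo-orbits and their Green function}\label{sec:shadow}

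\begin{definition}
Let $b\geq1$. A {\em $b$-pseudo-orbit} is a sequence of summable points $(x_n)_{n\in\Z}$, together with real numbers $L_n$, such that for all $n$
$$N(x_n)\leq L_n,\qquad|L_{n+1}-L_n|\leq\frac1{8b},\qquad\rho(f(x_n),x_{n+1})\leq L_n^{-b}.$$
\end{definition}

\begin{theorem}[Shadowing lemma]\label{shadow}
Let $a\geq1$ and $b=b(a):=2+\frac{a+5}\beta$. There is $K_0$ such that the following holds for every $b$-pseudo-orbit with $\inf_nL_n\geq K_0$. Exactly one point $y\in M$ satisfies $|f^n(y)-x_n|\leq L_n^{-3/\beta}$ for all $n$. This point is summable, and
$$\rho(f^n(y),x_n)\leq L_n^{-a}\quad\text{for all }n\in\Z.$$
\end{theorem}

For the rest of this section we fix such a pseudo-orbit, and put $c:=a+4$, so that $b>c+3$. The constants in $O(\cdot)$ depend only on $M,f,a$. We take $K_0$ large enough that a spare positive power of $L_n$ absorbs any of them. We abbreviate $E^{s/u}(x_n),P^{s/u}_{x_n},Q_{x_n}$ to $E^{s/u}_n,P^{s/u}_n,Q_n$.

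\subsection{Slow sequences}

The contraction at time $n$ will be of order $1/L_n$, so we measure time by
$$\tau(m,n)=\tau(n,m):=\sum_{m\leq j<n}\frac1{L_j}\qquad(m\leq n).$$
Since $L_j$ grows at most linearly, $\tau(m,n)\to\infty$ as $|m|\to\infty$. Comparing the terms with $m<n$ and those with $m\geq n$ to $\int_0^\infty e^{-t/4}dt=4$, we get
\begin{equation}\label{eq:sum}
\sum_{m\in\Z}\frac{e^{-\tau(m,n)/4}}{L_m}\leq4+4e^{1/4}\leq10.
\end{equation}
A positive sequence $(w_n)$ is {\em slow} if $w_m\leq e^{\tau(m,n)/4}w_n$ for all $m,n$. The sequence $e^{-\tau(0,n)/4}$ is slow. So is $L_n^t$ whenever $|t|\leq b$, because $|\log L_{n+1}-\log L_n|\leq\frac1{4bL_n}$.

\subsection{The linear model}

We first correct $d_{x_n}F$ so that it respects the splittings along the pseudo-orbit.

\begin{lemma}\label{model}
There are linear maps $D_n:V\to V$, with $\|D_n-d_{x_n}F\|=O(L_n^{1/2-b})$, which map $E^s_n$ into $E^s_{n+1}$ and map $E^u_n$ isomorphically onto $E^u_{n+1}$. Moreover,
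\begin{equation}\label{eq:energy}
\big|Q_n(\xi)-Q_{n'}(\xi')-2|\xi|^2\big|\leq L_n^{-c}|\xi|^2
\end{equation}
in each of the following cases: $\xi\in E^s_n$, $n'=n+1$, $\xi'=D_n\xi$; or $\xi\in E^u_n$, $n'=n-1$, $\xi'=D_{n-1}^{-1}\xi$. Here and below, $D_j^{-1}$ is the inverse of $D_j:E^u_j\to E^u_{j+1}$.
\end{lemma}
\begin{proof}
Write $x:=f(x_n)$. By Lemma \ref{basic}, $N(x)\leq L_{n+1}+1\leq2L_n$. The operator $P^s_x-P^u_x$ preserves $Q_x$, so its norm is at most $\sqrt{2L_n}$. Define
$$J_n:=P^s_{n+1}P^s_x+P^u_{n+1}P^u_x=\mathrm{Id}+(P^s_{n+1}-P^s_x)(P^s_x-P^u_x).$$
Then $\|J_n-\mathrm{Id}\|=O(L_n^{1/2-b})$. In particular $J_n$ is invertible, and by counting dimensions it maps $E^{s/u}(x)$ onto $E^{s/u}_{n+1}$. As $\|Q_{n+1}\|\leq2L_n$ and $\|Q_{n+1}-Q_x\|\leq L_n^{-b}$, every $\zeta\in V$ satisfies
$$\big|Q_{n+1}(J_n\zeta)-Q_x(\zeta)\big|+\big||J_n\zeta|^2-|\zeta|^2\big|=O(L_n^{3/2-b})|\zeta|^2.$$
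Put $D_n:=J_n\circ d_{x_n}F$. In the stable case, combine this estimate for $\zeta=d_{x_n}F\xi$ with the first identity in \eqref{eq:lyap} at $x_n$. In the unstable case, combine the estimate at time $n-1$, for $\zeta=J_{n-1}^{-1}\xi$, with the second identity at $f(x_{n-1})$. In both cases the error is $O(L_n^{3/2-b})|\xi|^2$, which proves \eqref{eq:energy}.
\end{proof}

The {\em Green function} of the pseudo-orbit is
$$G(n,m):=\begin{cases}D_{n-1}\cdots D_mP^s_m&n\geq m,\\-D_n^{-1}\cdots D_{m-1}^{-1}P^u_m&n<m.\end{cases}$$
It satisfies $G(n+1,m)=D_nG(n,m)+\mathbf 1_{\{n+1=m\}}\mathrm{Id}$. In both cases of Lemma \ref{model}, the bound $|\xi|^2\geq Q_n(\xi)/L_n$ and \eqref{eq:energy} give $Q_{n'}(\xi')\leq(1-\frac3{2L_n})Q_n(\xi)\leq e^{-\tau(n,n')}Q_n(\xi)$. Iterating,
\begin{equation}\label{eq:green}
|G(n,m)\xi|^2\leq Q_n(G(n,m)\xi)\leq L_me^{-\tau(m,n)}|\xi|^2\qquad(\xi\in V).
\end{equation}

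\begin{lemma}\label{fixed}
Let $(w_n)$ be slow. For each $n$ let $h_n:\{z\in V:|z|\leq w_n\}\to V$ be $L_n^{-2}$-Lipschitz, with $|h_n(0)|\leq L_n^{-2}w_n$. Then the equation
$$z_{n+1}=D_nz_n+h_n(z_n)\qquad(n\in\Z)$$
has exactly one solution such that $|z_n|\leq w_n$ for all $n$.
\end{lemma}
\begin{proof}
Let $\|z\|_w:=\sup_n|z_n|/w_n$. Suppose that $|e_n|\leq L_n^{-2}w_n$ for all $n$, so that $|e_{m-1}|\leq2L_m^{-2}w_m$. The sequence $(\mathcal Ge)_n:=\sum_mG(n,m)e_{m-1}$ solves $z_{n+1}=D_nz_n+e_n$, and by \eqref{eq:green} and \eqref{eq:sum},
\begin{equation}\label{eq:half}
|(\mathcal Ge)_n|\leq2\sum_mL_m^{-3/2}e^{-\tau(m,n)/2}w_m\leq20K_0^{-1/2}w_n\leq\tfrac12w_n.
\end{equation}
There is no other solution of finite norm. Indeed, let $z_{n+1}=D_nz_n$ with $\|z\|_w\leq1$. Then $G(n,m)z_m$ equals $P^s_nz_n$ for all $m\leq n$, and equals $-P^u_nz_n$ for all $m>n$. Since $(L_n)$ and $(w_n)$ are slow,
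$$|G(n,m)z_m|\leq L_m^{1/2}w_me^{-\tau(m,n)/2}\leq L_n^{1/2}w_ne^{-\tau(m,n)/8}\xrightarrow[|m|\to\infty]{}0,$$
and so $z=0$.

The solutions we seek are therefore the fixed points of $z\mapsto\mathcal G\big((h_n(z_n))_n\big)$ in the ball $\|z\|_w\leq1$. On this ball $|h_n(z_n)|\leq2L_n^{-2}w_n$. By \eqref{eq:half} and linearity of $\mathcal G$, the map sends the ball into itself and is $\frac12$-Lipschitz.
\end{proof}

\subsection{Proof of the shadowing lemma}

\begin{proof}[Proof of Theorem \ref{shadow}]
\textit{Step 1: the orbit.} Since $F$ takes values in $M$, its bi-infinite orbits are exactly the orbits of $f$. A sequence $x_n+z_n$ is such an orbit if and only if $z_{n+1}=D_nz_n+h_n(z_n)$, where
$$h_n(z):=F(x_n+z)-x_{n+1}-D_nz.$$
We have $|h_n(0)|\leq L_n^{-b}$. On the ball $|z|\leq L_n^{-3/\beta}$,
$$\|d_zh_n\|=O(|z|^\beta)+O(L_n^{1/2-b})=O(L_n^{-3}),$$
so $h_n$ is $L_n^{-2}$-Lipschitz there. Lemma \ref{fixed} with $w_n=L_n^{-3/\beta}$ gives the existence and uniqueness of $y$. The same lemma with the smaller sequence $w_n=L_n^{2-b}$ shows that $|f^n(y)-x_n|\leq L_n^{2-b}$. As $\beta(b-2)=c+1$, it follows that
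$$d_{f^n(y)}F=D_n+\Delta_n,\qquad\|\Delta_n\|\leq L_n^{-c}.$$

\medskip
\textit{Step 2: the splitting.} Fix a unit vector $\xi\in V$, and write $g_n:=G(n,0)\xi$ and $\tau_n:=\tau(0,n)$. By \eqref{eq:green}, and since $L_n^{2-c}$ is slow,
$$|\Delta_ng_n|\leq L_n^{-c}L_0^{1/2}e^{-\tau_n/2}\leq L_n^{-2}w_n,\qquad\text{where }w_n:=L_0^{5/2-c}e^{-\tau_n/4}.$$
Lemma \ref{fixed}, applied to the affine maps $z\mapsto\Delta_n(g_n+z)$, yields a solution of $\zeta_{n+1}=D_n\zeta_n+\Delta_n(g_n+\zeta_n)$ with $|\zeta_n|\leq w_n$. Since $e^{-\tau_n/4}\leq L_0/L_n$, \eqref{eq:sum} gives
\begin{equation}\label{eq:l2}
\sum_n|\zeta_n|^2\leq L_0^{5-2c}\sum_ne^{-\tau_n/2}\leq10L_0^{6-2c}.
\end{equation}
By the same computation, $(g_n)$ is square-summable. Thus $\widehat g:=g+\zeta$ is square-summable, and it satisfies
$$\widehat g_{n+1}=d_{f^n(y)}F\,\widehat g_n+\mathbf 1_{\{n=-1\}}\xi.$$
For $n\geq0$ this says that $\widehat g_n=d_yF^n\widehat g_0$, so $\widehat g_0\in E^s(y)$. The vectors $\xi-\widehat g_0$ and $\widehat g_n$, $n<0$, are images under $dF$, and hence are tangent to $M$. Therefore $\widehat g_n=-d_yf^n(\xi-\widehat g_0)$ for $n<0$, and $\xi-\widehat g_0\in E^u(y)$. This proves that $V=E^s(y)+E^u(y)$.

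If $\eta\in E^s(y)\cap E^u(y)$, then $z_n:=d_yf^n\eta$ is a bounded solution of $z_{n+1}=D_nz_n+\Delta_nz_n$. By the uniqueness in Lemma \ref{fixed}, with a constant sequence $w$, we get $\eta=0$. So $y$ is summable, and
\begin{equation}\label{eq:proj}
P^s_y\xi=\widehat g_0=P^s_0\xi+\zeta_0.
\end{equation}

\medskip
\textit{Step 3: the Lyapunov norm.} For a square-summable sequence $z$ let $\Psi(z):=2|\xi-z_0|^2+2\sum_{n\in\Z}|z_n|^2$. The description of $\widehat g$ in Step 2 says that $Q_y(\xi)=\Psi(\widehat g)$.

Next, sum \eqref{eq:energy} along the stable sequence $g_0,g_1,\dots$ and along the unstable sequence $\xi-g_0,-g_{-1},-g_{-2},\dots$. Both sums telescope, and $Q_n(g_n)\to0$ as $|n|\to\infty$ by \eqref{eq:green}. Since $Q_0(\xi)=Q_0(g_0)+Q_0(\xi-g_0)$, we obtain
$$|Q_0(\xi)-\Psi(g)|\leq L_0^{-c}|P^u_0\xi|^2+\sum_nL_n^{-c}|g_n|^2\leq L_0^{1-c}+L_0\sum_nL_n^{-c}e^{-\tau_n}\leq11L_0^{2-c}.$$
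The last inequality uses \eqref{eq:sum} and the slowness of $L_n^{1-c}$. In particular $\Psi(g)=O(L_0)$. By the triangle inequality in $\ell^2$ and \eqref{eq:l2},
$$|\Psi(\widehat g)^{1/2}-\Psi(g)^{1/2}|\leq2\|\zeta\|_{\ell^2}=O(L_0^{3-c}).$$
Hence $|Q_y(\xi)-Q_0(\xi)|=O(L_0^{7/2-c})=O(L_0^{-a-1/2})$.

By Step 1, \eqref{eq:l2} and \eqref{eq:proj}, the same bound holds for $|y-x_0|$ and for $|P^s_y\xi-P^s_0\xi|$. The unit vector $\xi$ was arbitrary, so $\rho(y,x_0)\leq L_0^{-a}$. Shifting the pseudo-orbit gives the estimate at every other time.
\end{proof}

\section{Chains and an infinite-to-one Markov extension}\label{sec:chains}

We now choose the constants, in the following order. Fix $p\geq\frac4\beta$, and with the function $b(\cdot)$ of Theorem \ref{shadow} set
$$a:=b(p)+1,\qquad b:=b(a),\qquad\text{so that }\ p<b(p)<a<b.$$
Let $\epsilon$ be any positive number for which $\delta\leq\frac1{16b}$. This is the only restriction on $\epsilon$. Finally, let $K\geq\lambda_0$ be large. It should exceed the constants $K_0$ of Theorem \ref{shadow} for the exponents $p$ and $a$, and be large enough, in terms of the preceding constants and $c_0$, for the inequalities below. Define
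$$L(x):=K+\delta k(x)\qquad(x\in\RST).$$
By \eqref{eq:level}, $N(x)\leq L(x)$.

\subsection{Coarse graining}

On $\RST\cap\{k=j\}$ the function $N$ is bounded, and $\ell$, $k\circ f$, $k\circ f^{-1}$ take finitely many values. By Lemma \ref{basic}(2), there is a partition $\mathcal V$ of $\RST$ into non-empty sets such that:
\begin{enumerate}
\item[(a)] the functions $\ell$, $k$, $k\circ f$, $k\circ f^{-1}$ are constant on each $v\in\mathcal V$, so that $\ell(v)$, $k(v)$, $L(v)$ are defined;
\item[(b)] the $\rho$-diameter of $v$ is at most $(2L(v))^{-b}$;
\item[(c)] for each $j$, only finitely many $v\in\mathcal V$ have $k(v)=j$.
\end{enumerate}
Draw an edge $v\to v'$ when $f[v]\cap v'\neq\varnothing$. Since $\RST$ is invariant, each vertex has an incoming and an outgoing edge. An edge changes $k$ by at most $1$, so all degrees are finite by (c). Let $\Sigma$ be the associated TMS. We call its elements {\em chains}.

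\begin{prop}\label{pi}
For every $\ul v\in\Sigma$ there is a summable point $\pi(\ul v)$ with the following properties.
\begin{enumerate}
\item $\rho(f^n(\pi(\ul v)),x)\leq2L(v_n)^{-a}$ for all $n\in\Z$ and all $x\in v_n$.
\item $\pi(\ul v)$ is the only $y\in M$ such that $\dist(f^n(y),v_n)\leq2L(v_n)^{-p}$ for all $n\in\Z$.
\end{enumerate}
Moreover, $\pi\circ\sigma=f\circ\pi$, and every $x\in\RST$ is the image of its $\mathcal V$-itinerary, which lies in $\Sigma^\#$.
\end{prop}
\begin{proof}
Choose $x_n\in v_n\cap f^{-1}[v_{n+1}]$, and put $L_n:=L(v_n)$. Both $f(x_n)$ and $x_{n+1}$ lie in $v_{n+1}$, so by (b) this is a $b$-pseudo-orbit. Let $\pi(\ul v)$ be the point given by Theorem \ref{shadow}. Then (1) follows from (b), and shows that $\pi(\ul v)$ satisfies the condition in (2). Any $y$ which satisfies that condition has $|f^n(y)-x_n|\leq2L_n^{-p}+L_n^{-b}\leq L_n^{-3/\beta}$ for all $n$, and so equals $\pi(\ul v)$.

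By (2), $\pi\circ\sigma=f\circ\pi$, and $x\in\RST$ is the image of its itinerary. The itinerary lies in $\Sigma^\#$ by Lemma \ref{RSTlevels} and (c).
\end{proof}

\subsection{Summable variations}

If two chains agree for a long time, we splice their orbits together. The resulting pseudo-orbit has no jumps in the middle, so we may raise $L$ there, and this sharpens the conclusion of the shadowing lemma.

\begin{prop}\label{var}
If $\ul u,\ul v\in\Sigma$ agree on $[-n,n]$, then $\rho(\pi(\ul u),\pi(\ul v))\leq(K+\delta n)^{-p}$.
\end{prop}
\begin{proof}
For $n=0$ this follows from Proposition \ref{pi}(1), so assume $n\geq1$. Write $L_m:=L(v_m)$, and define
$$\widetilde x_m:=\begin{cases}f^m(\pi(\ul u))&|m|<n,\\f^m(\pi(\ul v))&|m|\geq n,\end{cases}\qquad\qquad\widetilde L_m:=L_m+1+\delta\max\{n-|m|,0\}.$$
By Proposition \ref{pi}(1), $\widetilde x_m$ is within $\rho$-distance $2L_m^{-a}$ of each point of $v_m$. In particular $N(\widetilde x_m)\leq\widetilde L_m$. Also $|\widetilde L_{m+1}-\widetilde L_m|\leq2\delta\leq\frac1{8b(p)}$. We have $f(\widetilde x_m)=\widetilde x_{m+1}$ unless $m=-n$ or $m=n-1$. For these two indices $u_{m+1}=v_{m+1}$ and $\widetilde L_m\leq L_{m+1}+2$, so
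$$\rho(f(\widetilde x_m),\widetilde x_{m+1})\leq4L_{m+1}^{-a}\leq\widetilde L_m^{1-a}=\widetilde L_m^{-b(p)}.$$
Thus $(\widetilde x_m,\widetilde L_m)$ is a $b(p)$-pseudo-orbit, and Theorem \ref{shadow} gives a point $y$ with $\rho(f^m(y),\widetilde x_m)\leq\widetilde L_m^{-p}$ for all $m$. Then $\dist(f^m(y),v_m)\leq L_m^{-p}+2L_m^{-a}\leq2L_m^{-p}$, so $y=\pi(\ul v)$ by Proposition \ref{pi}(2). At $m=0$ we get $\rho(\pi(\ul v),\pi(\ul u))\leq\widetilde L_0^{-p}\leq(K+\delta n)^{-p}$.
\end{proof}

\subsection{The inverse problem}\label{sec:inverse}

\begin{prop}\label{inverse}
If $\ul v\in\Sigma^\#$ and $y=\pi(\ul v)$, then $|k(f^n(y))-k(v_n)|\leq c_0$ for all $n$. Consequently $\pi[\Sigma^\#]=\RST$.
\end{prop}
\begin{proof}
Put $\ell_n:=\ell(v_n)$ and $k_n:=k(v_n)$. By (a) and the definition of the edges, the functions $k\circ f^{\pm1}$ take the values $k_{n\pm1}$ on $v_n$. Lemmas \ref{RSTlevels} and \ref{envelope}, applied to the orbit of any point of $v_n$, show that $k_n=\max\{\ell_n,k_{n-1}-1,k_{n+1}-1\}$. The sequence $(k_n)$ is recurrent because $\ul v\in\Sigma^\#$. So the other direction of Lemma \ref{envelope} gives
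$$k_n=\sup_m(\ell_m-|m-n|).$$
By Proposition \ref{pi}(1) and \eqref{eq:level}, $|\ell(f^m(y))-\ell_m|\leq c_0$ for all $m$. Taking suprema proves the estimate. It follows from Lemma \ref{RSTlevels} that $y\in\RST$. The inclusion $\pi[\Sigma^\#]\supseteq\RST$ is part of Proposition \ref{pi}.
\end{proof}

Let $Z(v):=\{\pi(\ul u):\ul u\in\Sigma^\#,\ u_0=v\}$, and write $v\sim w$ if $Z(v)\cap Z(w)\neq\varnothing$. This relation is symmetric, and it is reflexive because $v\subseteq Z(v)$. For chains, write $\ul u\approx\ul v$ if $u_n\sim v_n$ for all $n$.

\begin{lemma}\label{bowen}
Each vertex is related to finitely many vertices. For $\ul u,\ul v\in\Sigma^\#$, we have $\pi(\ul u)=\pi(\ul v)$ if and only if $\ul u\approx\ul v$.
\end{lemma}
\begin{proof}
By Proposition \ref{inverse}, $v\sim w$ implies $|k(v)-k(w)|\leq2c_0$. So the first claim follows from (c).

If $\pi(\ul u)=\pi(\ul v)$, then $f^n(\pi(\ul u))\in Z(u_n)\cap Z(v_n)$ for all $n$. Conversely, suppose that there are points $z_n\in Z(u_n)\cap Z(v_n)$. Then $L(v_n)\geq L(u_n)-2c_0\delta\geq\frac12L(u_n)$, and Proposition \ref{pi}(1) gives
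$$\dist(f^n(\pi(\ul v)),u_n)\leq|f^n(\pi(\ul v))-z_n|+\dist(z_n,u_n)\leq4L(v_n)^{-a}+2L(u_n)^{-a}\leq2L(u_n)^{-p}.$$
By Proposition \ref{pi}(2), $\pi(\ul v)=\pi(\ul u)$.
\end{proof}

\section{Proof of Theorem \ref{main} and of Theorem \ref{count}}\label{sec:select}

\subsection{Lexicographically least chains}

This subsection is combinatorial. It uses only Lemma \ref{bowen} and the finiteness of the degrees in $\Sigma$.

Fix a total order $<$ on $\mathcal V$. The vertices of our new graph are the pairs
$$(v,B),\qquad v\in\mathcal V,\quad B\subseteq\{w\in\mathcal V:w\sim v\},\quad v\notin B.$$
We draw an edge $(v,B)\to(v',B')$ if $v\to v'$ and
\begin{equation}\label{eq:edge}
B'=\big\{w'\sim v':\ (v\to w'\text{ and }w'<v')\ \text{ or }\ (w\to w'\text{ for some }w\in B)\big\}.
\end{equation}
Thus $B$ keeps track of related paths which have branched off to a smaller vertex, and the condition $v\notin B$ forbids them to come back. Discard the vertices which lie on no bi-infinite path. Let $\widehat\Sigma$ be the resulting TMS, and let $\theta:\widehat\Sigma\to\Sigma$ be the map $(v_n,B_n)_n\mapsto(v_n)_n$. Only finitely many vertices $(v,B)$ lie over each $v$. Hence all degrees in $\widehat\Sigma$ are finite, and $\theta^{-1}[\Sigma^\#]=\widehat\Sigma^\#$ by the pigeonhole principle. Define
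$$\widehat\pi:=\pi\circ\theta.$$

\begin{prop}\label{onto}
$\widehat\pi[\widehat\Sigma^\#]=\pi[\Sigma^\#]$.
\end{prop}
\begin{proof}
The inclusion $\subseteq$ is clear. Let $x\in\pi[\Sigma^\#]$ and $\Phi:=\pi^{-1}[\{x\}]\cap\Sigma^\#$. By the pigeonhole principle, a chain which is related to an element of $\Sigma^\#$ lies in $\Sigma^\#$. So by Lemma \ref{bowen},
\begin{equation}\label{eq:fibre}
\Phi=\{\ul w\in\Sigma:\ul w\approx\ul u\}\qquad\text{for every }\ul u\in\Phi.
\end{equation}
In particular $\Phi$ is compact. For each $m$, choose $\ul v^{(m)}\in\Phi$ whose word on $[-m,m]$, read from left to right, is lexicographically least. Let $\ul v\in\Phi$ be a limit point of these chains.

Call a path $w_i\to\cdots\to w_n$, with $i<n$, a {\em rival} if
$$w_i=v_i,\qquad w_{i+1}<v_{i+1},\qquad w_j\sim v_j\quad(i\leq j\leq n).$$
Let $B_n$ be the set of last vertices of rivals which end at time $n$. A rival which ends at time $n+1$ either starts at time $n$, or extends a rival which ends at time $n$. Therefore $(v_n,B_n)$ and $(v_{n+1},B_{n+1})$ satisfy \eqref{eq:edge}.

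Suppose that a rival has $w_n=v_n$. Take $m>|i|+|n|$ such that $\ul v^{(m)}$ agrees with $\ul v$ on $[i,n]$, and substitute the rival for this part of $\ul v^{(m)}$. The result is a chain related to $\ul v^{(m)}$, so it lies in $\Phi$ by \eqref{eq:fibre}. Its word on $[-m,m]$ is smaller than that of $\ul v^{(m)}$, a contradiction. Hence $v_n\notin B_n$ for all $n$, and $(v_n,B_n)_n$ is an element of $\widehat\Sigma^\#$ with image $x$.
\end{proof}

\begin{lemma}\label{diamond}
Let $(u_n,B_n)_n$ and $(v_n,B'_n)_n$ be elements of $\widehat\Sigma^\#$ with the same image under $\widehat\pi$. If they agree at two times $i<j$, then they agree on $[i,j]$.
\end{lemma}
\begin{proof}
By Lemma \ref{bowen}, $\ul u\approx\ul v$. Suppose that $m\in(i,j)$ is the first time after $i$ at which $u_m\neq v_m$, and assume by symmetry that $v_m<u_m$. As $u_{m-1}=v_{m-1}\to v_m$, the first alternative in \eqref{eq:edge} gives $v_m\in B_m$. By induction, the second alternative gives $v_n\in B_n$ for all $n\geq m$. Then $u_j=v_j\in B_j$, which is forbidden.

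So $\ul u$ and $\ul v$ agree on $[i,j]$. Since $B_i=B_i'$, the rule \eqref{eq:edge} shows that $B_n=B'_n$ on $[i,j]$ as well.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{count}]
For a vertex $R=(v,B)$, let $\nu(R)$ be the number of vertices $(w,B')$ with $w\sim v$. It is finite by Lemma \ref{bowen}. Let $x$ be the image of a path as in the statement, and take finitely many distinct pre-images of $x$ in $\widehat\Sigma^\#$. Choose times $i<0<j$ at which the given path visits $R$ and $S$, far enough out that these pre-images have distinct restrictions to $[i,j]$. By Lemma \ref{diamond}, each of them is determined by its vertices at the times $i$ and $j$. By Lemma \ref{bowen}, there are at most $\nu(R)\nu(S)$ possibilities for this pair of vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The degrees in $\widehat\Sigma$ are finite, so it is locally compact. The map $\theta$ commutes with the shift, so (2) follows from Proposition \ref{pi}. Item (3) follows from Propositions \ref{inverse} and \ref{onto}, and Theorem \ref{count}.

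By Proposition \ref{pi}, every $x\in\widehat\pi[\widehat\Sigma]$ is summable. If $\{e_i\}$ is an orthonormal basis of $H^s(x)$, then
$$\sum_{n\geq0}\|d_xf^n|_{H^s(x)}\|^2\leq\sum_i\sum_{n\geq0}|d_xf^ne_i|^2<\infty,$$
and likewise for $H^u(x)$. Finally, $\theta$ acts coordinate by coordinate, so Proposition \ref{var} gives $\mathrm{var}_n(\widehat\pi)\leq(K+\delta n)^{-p}$ with respect to $\rho$, where $p>1$. The point $x$ and the spaces $H^{s/u}(x)$ are Lipschitz functions for $\rho$, by definition and by Lemma \ref{basic}(3). This proves (1) and the rest of (4).
\end{proof}

\end{document}
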